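\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sL}{\mathsf{L}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\ind}[1]{\mathbf{1}_{(#1)}}
\DeclareMathOperator{\tr}{tr}

\title{\large\bf A SHORT PROOF OF THE FREDHOLM DETERMINANT FORMULA FOR DIFFUSIONS WITH ONE-SIDED COLLISIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assiotis showed that the fixed-time joint distributions of Pearson diffusions with one-sided collisions, started from any configuration, are Fredholm determinants of an explicit kernel. We give a short proof of this theorem in its full generality. It\^{o}'s formula expresses the distribution function as an $N\times N$ determinant, and one unitriangular change of basis identifies this determinant with the Fredholm determinant. The proof does not use the transition density of the particle system, signed measures on interlacing arrays, or the Eynard--Mehta theorem.
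\end{abstract}

\tableofcontents

\section{Introduction}

For the totally asymmetric simple exclusion process (TASEP) started from an arbitrary configuration, the joint law of finitely many particles is given by an explicit Fredholm determinant. This formula, due to Matetski, Quastel and Remenik \cite{MQR}, underlies the construction of the KPZ fixed point. It has an analogue for Brownian motions in which each particle is reflected off its predecessor \cite{NQRBrownian}. In both models the free motion of a particle is translation invariant. Assiotis \cite{Assiotis} removed this restriction, obtaining such a formula for Pearson diffusions, whose drift is affine and whose diffusion coefficient is quadratic. Examples are the Ornstein--Uhlenbeck, squared Bessel and Jacobi processes.

The purpose of this paper is to prove the formula of Assiotis directly. Apart from the existence of the processes, we rely only on It\^{o}'s formula and classical local regularity for parabolic equations in one space variable.

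\subsection{Models and main results}

Let $N\ge1$, let $I=(l,r)$ be a possibly unbounded interval, and put
\[
\sa(y)=a_2y^2+a_1y+a_0,\qquad \sbb(y)=b_1y+b_0 .
\]
Writing $\partial$ for differentiation, we set, for $1\le k\le N$,
\[
\sbb^{(k)}=\sbb+(N-k)\sa',\qquad \sL^{(k)}=\sa\,\partial^2+\sbb^{(k)}\partial,\qquad \scc^{(k)}=2(N-k-1)a_2+b_1 .
\]
These are related, for $k<N$, by
\begin{equation}\label{Coefficients}
\sbb^{(k)}=\sbb^{(k+1)}+\sa',\qquad \scc^{(k)}=\partial\,\sbb^{(k+1)} .
\end{equation}

\begin{defn}[Standing assumption]\label{Standing}
The function $\sa$ is positive on $I$, and each of $l,r$ is a natural or entrance boundary for each of $\sL^{(1)},\dots,\sL^{(N)}$.
\end{defn}

Thus the diffusion generated by $\sL^{(k)}$ never leaves $I$. Its semigroup is denoted by $e^{t\sL^{(k)}}$ and its transition density by $e^{t\sL^{(k)}}(x,y)$. The two particle systems live in the chambers
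\[
\mathbb{W}_N^{\uparrow}=\{y\in I^N:y_1\le\dots\le y_N\},\qquad
\mathbb{W}_N^{\downarrow}=\{y\in I^N:y_1\ge\dots\ge y_N\},
\]
and solve, respectively,
\begin{align}
d\sx_k^{\uparrow}&=\sqrt{2\sa(\sx_k^{\uparrow})}\,d\mathsf{w}_k+\sbb^{(k)}(\sx_k^{\uparrow})\,dt+\tfrac12\,d\mathfrak{l}_k^{\uparrow},\label{Up}\\
d\sx_k^{\downarrow}&=\sqrt{2\sa(\sx_k^{\downarrow})}\,d\mathsf{w}_k+\sbb^{(k)}(\sx_k^{\downarrow})\,dt-\tfrac12\,d\mathfrak{l}_k^{\downarrow}.\label{Down}
\end{align}
Here the $\mathsf{w}_k$ are independent standard Brownian motions, $\mathfrak{l}_1=0$, and $\mathfrak{l}_k$ is the collision local time of particles $k$ and $k-1$. The systems are constructed in \cite{AOW}. About $\mathfrak{l}_k$ we use only that it is continuous, non-decreasing, and grows only when $\sx_k=\sx_{k-1}$.

We next describe the kernel. Fix $t>0$ and $x=(x_1,\dots,x_N)\in I^N$.

\begin{defn}\label{Polynomials}
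For $0\le k<n\le N$, let $\sq^{(n)}_k$ be the polynomial of degree $k$ with
\[
\partial^i\sq_k^{(n)}(x_{n-i})=(-1)^k\ind{i=k},\qquad 0\le i<n .
\]
\end{defn}

Up to normalisation these are the classical Abel--Goncharov interpolation polynomials \cite{Davis}. Since $\sL^{(n)}$ does not raise the degree of a polynomial, $e^{s\sL^{(n)}}$ is defined on polynomials for every real $s$ as a matrix exponential. Negative powers of $\partial$ are iterates of $\partial^{-1}f(y)=\int_l^yf(w)\,dw$. On $\{1,\dots,N\}\times I$ define, for $1\le k\le N$,
\[
\psi_k(n,y)=\partial_y^{\,n-k}e^{t\sL^{(k)}}(x_k,y),\qquad
\varphi_k(n,y)=\begin{cases}\gamma_{k,n}\,\big[e^{-t\sL^{(n)}}\sq^{(n)}_{n-k}\big](y),&k\le n,\\ 0,&k>n,\end{cases}
\]
where $\gamma_{k,n}=\exp\big(t\sum_{j=k}^{n-1}\scc^{(j)}\big)$. We call $n$ the \emph{level} of the point $(n,y)$. Finally, put
\begin{align}
Q[(m,y);(n,w)]&=\frac{(y-w)^{n-m-1}}{(n-m-1)!}\ind{w<y}\ind{m<n},\nonumber\\
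\K_t[(m,y);(n,w)]&=-Q[(m,y);(n,w)]+\sum_{k=1}^N\psi_k(m,y)\varphi_k(n,w).\label{Kernel}
\end{align}

Given $1\le n_1<\dots<n_M\le N$ and $z\in I^M$, let $\chi_z^+(n_j,y)=\ind{y>z_j}$ and $\chi_z^-(n_j,y)=\ind{y<z_j}$. The following are Theorems 1.3 and 1.5 of \cite{Assiotis}. The kernel written there is \eqref{Kernel}, because $\partial^m\partial^{-k}=\partial^{m-k}$.

\begin{thm}\label{ThmUp}
Under the standing assumption, let $\sx^\uparrow$ solve \eqref{Up} from $x\in\mathbb{W}_N^\uparrow$. For all $t>0$, $1\le n_1<\dots<n_M\le N$ and $z\in I^M$,
\[
\mathbb{P}\big(\sx^\uparrow_{n_j}(t)\le z_j,\ 1\le j\le M\big)=\det\big(\Id-\chi_z^+\K_t\chi_z^+\big)_{L^2(\{n_1,\dots,n_M\}\times I)} .
\]
\end{thm}

\begin{thm}\label{ThmDown}
Under the standing assumption, let $\sx^\downarrow$ solve \eqref{Down} from $x\in\mathbb{W}_N^\downarrow$. For all $t>0$, $1\le n_1<\dots<n_M\le N$ and $z\in I^M$,
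\[
\mathbb{P}\big(\sx^\downarrow_{n_j}(t)\ge z_j,\ 1\le j\le M\big)=\det\big(\Id-\chi_z^-\K_t\chi_z^-\big)_{L^2(\{n_1,\dots,n_M\}\times I)} .
\]
\end{thm}

\begin{rmk}
As usual for extended kernels, the right-hand sides stand for the Fredholm series
\begin{equation}\label{Series}
\det(\Id-\lambda \K_t)_E=\sum_{s\ge0}\frac{(-\lambda)^s}{s!}\int_{E^s}\det\big(\K_t[\xi_i;\xi_j]\big)_{i,j=1}^s\,d\xi_1\cdots d\xi_s
\end{equation}
at $\lambda=1$. Here $E=\{\chi_z^\pm=1\}$ carries Lebesgue measure on each level. The proof will show that these integrals converge absolutely and that only finitely many are non-zero.
\end{rmk}

\subsection{Relation to previous results}

The proof in \cite{Assiotis} adapts the method developed for TASEP in \cite{Sasamoto,BFPS}. It starts from the transition density of the whole system, a determinant of Sch\"{u}tz type \cite{Schutz} found in \cite{Warren} for Brownian motion and in \cite{AOW} in general. An antisymmetry argument exhibits this density as a marginal of a signed measure on interlacing arrays. A version of the Eynard--Mehta theorem with virtual variables \cite{BorodinRains,BFPS,WFS} then shows that the signed measure has determinantal correlations. Lastly, the correlation kernel is made explicit by solving a biorthogonalisation problem. The paper \cite{Assiotis} also gives a random walk form of the squared Bessel kernel and treats non-colliding diffusions; we do not revisit those results.

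We know of two other routes for TASEP. Nica, Quastel and Remenik \cite{NQRKolmogorov} check that the Fredholm determinant satisfies the backward equation and its initial condition, working with the random walk form of the kernel. Liu and Tripathi \cite{LiuTripathi} derive the path-integral formula of \cite{MQR} from an identity that converts a finite determinant of contour integrals into a Fredholm determinant. The latter is the closest in outline to our argument. Neither derivation covers \eqref{Up} or \eqref{Down}, and we need neither random walks nor contour integrals.

\subsection{On the proofs}

We show that the two sides of Theorem \ref{ThmDown} equal the same $N\times N$ determinant. Theorem \ref{ThmUp} then follows by reflection.

For the probability, we observe that a smoothed indicator of the event is \emph{exactly} a determinant on the chamber. It\^{o}'s formula computes the expectation of this determinant entry by entry.

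For the Fredholm determinant, $\K_t$ is a nilpotent kernel plus one of rank at most $N$. The determinant therefore reduces to that of an $N\times N$ matrix involving $(\Id+Q)^{-1}$. The main point is to replace the polynomials $\varphi_k$, which are adapted to the initial condition, by monomials centred at the thresholds. This change of basis has determinant one, and in the new basis $(\Id+Q)^{-1}$ has the effect of a truncation (Lemma \ref{Truncation}). That lemma replaces the passage through interlacing arrays and point processes.

The remaining ingredients have antecedents, although we prove each of them here. Checking the reflection condition through proportional rows, and discarding non-identity permutations at time zero, follows \cite{Warren,AOW}. Finite determinants for distribution functions are usually obtained by summing a Sch\"{u}tz formula, as in \cite{RakosSchutz,Warren}. Lemma \ref{Intertwining} is a known intertwining \cite{BonnefontJoulin,AOW}. The expansion \eqref{Expansion} is a form of the biorthogonality in \cite[Section 4.2]{Assiotis}, and obtaining it from the backward flow on polynomials is the idea of that paper. Lemma \ref{FiniteRank} is the standard finite rank reduction, which also appears in proofs of the Eynard--Mehta theorem \cite{Johansson}.

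\paragraph{Organisation of the paper} Section \ref{SectionFlow} establishes what we need about the diffusion flows and the functions $\psi_k,\varphi_k$. Section \ref{SectionProofs} proves the two theorems.

\section{The diffusion flows}\label{SectionFlow}

We write $D=-\partial$. Let $\mathcal{S}$ be the space of smooth functions on $I$ whose derivatives of every order $i\ge0$ are polynomially bounded. A function \emph{has all moments} on an interval if its product with every polynomial is integrable there.

\begin{lem}\label{Ito}
Let $\sx$ solve \eqref{Down} from $x\in\mathbb{W}_N^\downarrow$. For every integer $p\ge1$ there is a constant $C$, independent of $x$ and $s$, such that
\begin{equation}\label{Moments}
\mathbb{E}\,(1+|\sx(s)|^2)^p\le Ce^{Cs}(1+|x|^2)^p .
\end{equation}
Suppose that $u(s,y)$ is smooth on $[0,t]\times I^N$, is bounded there by a polynomial in $y$, and satisfies
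\[
\partial_su=\sum_{k=1}^N\sL^{(k)}_{y_k}u,\qquad \partial_{y_k}u=0\ \text{ on }\{y_k=y_{k-1}\},\quad 2\le k\le N .
\]
Then $u(t,x)=\mathbb{E}\,u(0,\sx(t))$.
\end{lem}

\begin{proof}
Take compact intervals $U_m$ increasing to $I$ and let $\tau_m$ be the exit time of $\sx$ from $U_m^N$, so that $\tau_m\to\infty$. The function
\[
V(y)=1+y_1^2+\sum_{k=2}^N(y_k-y_{k-1})^2
\]
is comparable to $1+|y|^2$. As $\sum_k\sL^{(k)}_{y_k}V^p$ is a polynomial of degree at most $2p$, it is bounded by $CV^p$. At a point of $\mathbb{W}_N^\downarrow$ with $y_k=y_{k-1}$, the derivative $\partial_{y_k}V$ equals $2(y_k-y_{k+1})\ge0$ if $k<N$ and vanishes if $k=N$. The reflection terms in It\^{o}'s formula for $V^p(\sx)$ are therefore non-positive, and Gronwall's inequality gives
\[
\mathbb{E}\,V^p(\sx(s\wedge\tau_m))\le e^{Cs}V^p(x).
\]
Fatou's lemma yields \eqref{Moments}.

In It\^{o}'s formula for $u(t-s,\sx(s))$ both the drift and the reflection terms vanish. Hence $u(t,x)=\mathbb{E}\,u(t-t\wedge\tau_m,\sx(t\wedge\tau_m))$. These random variables are bounded in $L^2$ by the last display, so we may let $m\to\infty$.
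\end{proof}

With $N=1$ and $\sbb^{(k)}$ in place of $\sbb$, the lemma applies to a single $\sL^{(k)}$-diffusion. In particular, for $s\ge0$ the matrix exponential $e^{s\sL^{(k)}}$ agrees with the semigroup on polynomials.

The equation $\partial_su=\sL^{(k)}u$ has smooth coefficients and is locally uniformly parabolic. We use the following classical facts about it \cite{Friedman,Stroock}, none of which concerns behaviour at $l$ or $r$.
\begin{itemize}
\item The density $e^{s\sL^{(k)}}(y,w)$ is smooth on $(0,\infty)\times I^2$ and solves the equation in $(s,y)$.
\item For $f\in\mathcal{S}$, the function $e^{s\sL^{(k)}}f(y)$, which is polynomially bounded by \eqref{Moments}, is a smooth solution on $[0,\infty)\times I$.
\item Given $t>0$, $i\ge0$ and a compact $U\subset I$, there are a constant $C$ and a compact $U'\subset(0,\infty)\times I$ such that $\sup_U|\partial^iu(t,\cdot)|\le C\int_{U'}|u|$ for all solutions $u$ on $(0,\infty)\times I$.
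\end{itemize}
Applying the last estimate to the density and using \eqref{Moments}, we see that
\begin{equation}\label{Domination}
w\mapsto\sup_{y\in U}\big|\partial_y^ie^{t\sL^{(k)}}(y,w)\big|\quad\text{has all moments on }I .
\end{equation}

\begin{lem}\label{Intertwining}
For $f\in\mathcal{S}$, $s\ge0$ and $k<N$, we have $\partial e^{s\sL^{(k+1)}}f=e^{s\scc^{(k)}}e^{s\sL^{(k)}}\partial f$.
\end{lem}

\begin{proof}
Let $v(s,y)$ be the right-hand side and put $F=\sa\,\partial_yv+\sbb^{(k+1)}v$. By \eqref{Coefficients}, $\partial_sv=(\sL^{(k)}+\scc^{(k)})v=\partial_yF$. Fix $y_0\in I$ and set
\[
u(s,y)=f(y_0)+\int_{y_0}^yv(s,w)\,dw+\int_0^sF(s',y_0)\,ds' .
\]
Then $u(0,\cdot)=f$, $\partial_yu=v$ and $\partial_su=F=\sL^{(k+1)}u$. Also, $u$ is polynomially bounded on bounded time intervals. So $u(s,\cdot)=e^{s\sL^{(k+1)}}f$ by Lemma \ref{Ito}.
\end{proof}

Iterating the lemma gives, for $k\le n$ and $f\in\mathcal{S}$,
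\begin{equation}\label{Iterated}
\big[D^{n-k}e^{t\sL^{(n)}}f\big](x_k)=\gamma_{k,n}\,\mu_k(D^{n-k}f),\qquad\text{where }\mu_k(f)=\big[e^{t\sL^{(k)}}f\big](x_k).
\end{equation}
Everything we need about $\psi_k$ and $\varphi_k$ follows from this identity.

\begin{lem}\label{PsiPhi}
Let $x\in I^N$ and $1\le k,n\le N$.
\begin{enumerate}
\item[(i)] If $k\le n$, then $\psi_k(n,\cdot)$ has all moments on $I$ and
\begin{equation}\label{Pairing}
\int_If(y)\psi_k(n,y)\,dy=\mu_k(D^{n-k}f),\qquad f\in\mathcal{S}.
\end{equation}
\item[(ii)] We have $\psi_k(n,\cdot)=\partial^{-(N-n)}\psi_k(N,\cdot)$. This function has all moments on $(l,\theta)$ for every $\theta\in I$.
\item[(iii)] Every polynomial $P$ of degree less than $n$ satisfies
\begin{equation}\label{Expansion}
P=\sum_{k=1}^n\mu_k(D^{n-k}P)\,\varphi_k(n,\cdot).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{Domination} we may differentiate under the integral on the left of \eqref{Iterated}. Thus $\mu_k(D^{n-k}f)=\int_If\widetilde\psi$ for all $f\in\mathcal{S}$, where $\widetilde\psi$ is a continuous function with all moments. Taking $f$ compactly supported and integrating by parts in $\mu_k(D^{n-k}f)$ shows that $\widetilde\psi=\psi_k(n,\cdot)$.

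(ii) We check that $\psi_k(n,\cdot)=\partial^{-1}\psi_k(n+1,\cdot)$ for $n<N$. If $n<k$ this is the definition. If $n\ge k$, the two sides differ by a constant. Choose a smooth $f$ equal to $1$ near $l$ and to $0$ near $r$. By \eqref{Pairing} and Fubini's theorem, both sides have integral $\mu_k(D^{n+1-k}f)$ against $Df$. As $\int_IDf=1$, the constant is zero. Finally, by Tonelli's theorem $\partial^{-1}$ preserves the property of having all moments on $(l,\theta)$.

(iii) By Definition \ref{Polynomials}, any polynomial $f$ of degree less than $n$ equals $\sum_{k=1}^n[D^{n-k}f](x_k)\,\sq^{(n)}_{n-k}$. Take $f=e^{t\sL^{(n)}}P$, use \eqref{Iterated}, and apply $e^{-t\sL^{(n)}}$ to both sides.
\end{proof}

\section{Proof of Theorems \ref{ThmUp} and \ref{ThmDown}}\label{SectionProofs}

Until Section \ref{SectionReflection} we work in the setting of Theorem \ref{ThmDown} and write $\sx=\sx^\downarrow$. We may assume that $n_M=N$. Indeed, the first $n_M$ particles form a system of the same kind, with $\sbb^{(n_M)}$ in place of $\sbb$, and its kernel is the restriction of $\K_t$ to the first $n_M$ levels.

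Put $\theta_{n_j}=z_j$, and $\theta_n=l$ for every other level $n$. Define
\[
E=\{(n,y):l<y<\theta_n\},\qquad \zeta_j=\max_{n\ge j}\theta_n\quad(1\le j\le N).
\]
Then $E=\{\chi_z^-=1\}$, and $\zeta_1\ge\dots\ge\zeta_N$ lie in $I$. Since the particles are ordered,
\begin{equation}\label{Event}
\{\sx_{n_j}(t)\ge z_j,\ 1\le j\le M\}=\{\sx_j(t)\ge\zeta_j,\ 1\le j\le N\}.
\end{equation}
The monomials centred at the thresholds are
\[
h_j(n,y)=D_y^{N-n}\,\frac{(\zeta_j-y)^{N-j}}{(N-j)!}=\begin{cases}(\zeta_j-y)^{n-j}/(n-j)!,&n\ge j,\\0,&n<j.\end{cases}
\]

\subsection{The distribution function as a finite determinant}

\begin{prop}\label{FiniteDeterminant}
The probability of the event \eqref{Event} is
\[
\det\left(\int_{\zeta_j}^rh_j(N,y)\psi_k(N,y)\,dy\right)_{j,k=1}^N .
\]
\end{prop}

\begin{proof}
For $f_1,\dots,f_N\in\mathcal{S}$ consider
\[
u(s,y)=\det\Big(\big[e^{s\sL^{(k)}}D^{N-k}f_j\big](y_k)\Big)_{k,j=1}^N .
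\]
Row $k$ depends only on $(s,y_k)$ and solves the equation for $\sL^{(k)}$, so $\partial_su=\sum_k\sL^{(k)}_{y_k}u$. By Lemma \ref{Intertwining}, when $y_k=y_{k-1}$ the $y_k$-derivative of row $k$ is a multiple of row $k-1$. Hence Lemma \ref{Ito} applies, and with \eqref{Pairing} it gives
\begin{equation}\label{Duality}
\mathbb{E}\det\Big(D^{N-k}f_j(\sx_k(t))\Big)_{k,j=1}^N=\det\left(\int_If_j(y)\psi_k(N,y)\,dy\right)_{k,j=1}^N .
\end{equation}

For small $\varepsilon>0$ the intervals $I_j=(\zeta_j-j\varepsilon,\,\zeta_j-(j-1)\varepsilon)$ are relatively compact in $I$, and $I_j$ lies to the left of $I_i$ when $j>i$. Let $\rho_j$ be a smooth probability density supported in $I_j$, and take
\[
f_j(y)=\int_l^y\frac{(w-y)^{N-j}}{(N-j)!}\,\rho_j(w)\,dw,\qquad\text{so that}\qquad D^{N-j}f_j(y)=\int_l^y\rho_j .
\]
The entry $D^{N-k}f_j(y)$ vanishes for $y\le\inf I_j$. If $k<j$, it vanishes for all $y\notin I_j$. We claim that
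\begin{equation}\label{Diagonal}
\det\big(D^{N-k}f_j(y_k)\big)_{k,j=1}^N=\prod_{j=1}^N\int_l^{y_j}\rho_j,\qquad y\in\mathbb{W}_N^\downarrow .
\end{equation}
Let $\sigma$ be a permutation other than the identity, and let $i$ be the least index it moves. Then $\sigma(i)>i$ and $k=\sigma^{-1}(i)>i$. For the term of $\sigma$ to be non-zero we need $y_i\in I_{\sigma(i)}$ and $y_k>\inf I_i$. This forces $y_k>y_i$, which is impossible in $\mathbb{W}_N^\downarrow$. The claim follows.

Insert \eqref{Diagonal} into \eqref{Duality} and let $\varepsilon\to0$. For every $y\in I$ we have $\int_l^y\rho_j\to\ind{y\ge\zeta_j}$ and $f_j(y)\to h_j(N,y)\ind{y\ge\zeta_j}$, and the $f_j$ are bounded by a fixed polynomial. Dominated convergence completes the proof.
\end{proof}

\subsection{Change of basis and proof of Theorem \ref{ThmDown}}

Write $\langle f,g\rangle=\int_Efg$, and let $Q$ act on functions on $E$ from the right:
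\[
(fQ)(\eta)=\int_Ef(\xi)\,Q[\xi;\eta]\,d\xi .
\]
For $\eta=(n,w)$ the integration is over points $(m,y)$ with $m<n$ and $w<y<\theta_m$. Hence $Q$ preserves polynomially bounded functions, and $Q^N=0$. In particular $(\Id+\lambda Q)^{-1}=\sum_{i<N}(-\lambda Q)^i$. By Lemma \ref{PsiPhi}(ii), $\langle f,\psi_k\rangle$ converges absolutely whenever $f$ is polynomially bounded.

\begin{lem}\label{FiniteRank}
The integrals in \eqref{Series} converge absolutely, only finitely many are non-zero, and
\[
\det(\Id-\lambda\K_t)_E=\det\big(\Id_N-\lambda B(\lambda)\big),\qquad B(\lambda)_{jk}=\big\langle\varphi_j(\Id+\lambda Q)^{-1},\psi_k\big\rangle .
\]
\end{lem}

\begin{proof}
Write $\K_t=R-Q$ with $R[\xi;\eta]=\sum_k\psi_k(\xi)\varphi_k(\eta)$. For kernels $A_1,\dots,A_s$, let $\tr(A_1\cdots A_s)$ denote the integral of $A_1[\xi_1;\xi_2]\cdots A_s[\xi_s;\xi_1]$ over $E^s$. Expand $\tr\K_t^s$ into words in $R$ and $Q$. The word $Q^s$ has zero integrand, because $Q$ raises the level. Every other word can be rotated to begin with $R$, and
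\[
\tr\big(RQ^{i_1}\cdots RQ^{i_p}\big)=\sum_{k_1,\dots,k_p}\ \prod_{\nu=1}^p\big\langle\varphi_{k_\nu}Q^{i_\nu},\psi_{k_{\nu+1}}\big\rangle,\qquad k_{p+1}=k_1 .
\]
These integrals converge absolutely, since $Q\ge0$ and $|\varphi_k|Q^i$ is polynomially bounded. Decomposing permutations into cycles now shows that the integrals in \eqref{Series} converge absolutely, and gives the usual identity of formal power series
\[
\det(\Id-\lambda\K_t)_E=\exp\Big(-\sum_{s\ge1}\frac{\lambda^s}{s}\tr\K_t^s\Big).
\]
By invariance under rotation, the words of length $s$ with $p\ge1$ letters $R$ contribute $s/p$ times as much as those among them that begin with $R$. Therefore
\[
\sum_{s\ge1}\frac{\lambda^s}{s}\tr\K_t^s=\sum_{p\ge1}\frac{\lambda^p}{p}\sum_{i_1,\dots,i_p\ge0}(-\lambda)^{i_1+\dots+i_p}\tr\big(RQ^{i_1}\cdots RQ^{i_p}\big)=\sum_{p\ge1}\frac{\lambda^p}{p}\tr B(\lambda)^p .
\]
This proves the stated identity as one of formal power series. Its right-hand side is a polynomial in $\lambda$, so the series terminates and the identity holds for every $\lambda$.
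\end{proof}

The next lemma is the key step. It evaluates the same matrix with $h_j$ in place of $\varphi_j$.

\begin{lem}\label{Truncation}
For $1\le j,k\le N$,
\[
\big\langle h_j(\Id+Q)^{-1},\psi_k\big\rangle=\int_l^{\zeta_j}h_j(N,y)\psi_k(N,y)\,dy .
\]
\end{lem}

\begin{proof}
Let $g=h_j(\Id+Q)^{-1}$ on $E$, extended by zero outside $E$. Let $Jf(y)=\int_y^rf(w)\,dw$, the adjoint of $\partial^{-1}$, and define functions on $I$ by
\[
G_0=0,\qquad G_n=g(n,\cdot)+JG_{n-1}=\sum_{m\le n}J^{n-m}g(m,\cdot).
\]
By Lemma \ref{PsiPhi}(ii) and Fubini's theorem, $\langle g,\psi_k\rangle=\int_IG_N(y)\psi_k(N,y)\,dy$. So it suffices to prove that
\begin{equation}\label{Claim}
G_n(y)=h_j(n,y)\ind{y<\zeta_j}
\end{equation}
holds for $n=N$.

On $E$ we have $G_n(y)=[g(\Id+Q)](n,y)=h_j(n,y)$, and off $E$ we have $g=0$. That is,
\begin{equation}\label{Recursion}
G_n(y)=\begin{cases}h_j(n,y),&y<\theta_n,\\ JG_{n-1}(y),&y\ge\theta_n .\end{cases}
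\end{equation}
For $n<j$ this gives $G_n=0$, since $h_j(n,\cdot)=0$. For $n\ge j$ we have $\theta_n\le\zeta_j$, so by induction $G_n$ vanishes on $[\zeta_j,r)$. Choose $m\ge j$ with $\theta_m=\zeta_j$. Then \eqref{Claim} holds for $n=m$. If $n>m$ and \eqref{Claim} holds for $n-1$, integration gives $JG_{n-1}(y)=h_j(n,y)\ind{y<\zeta_j}$, so both cases of \eqref{Recursion} agree with \eqref{Claim}. By induction, \eqref{Claim} holds for $n=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDown}]
Define an $N\times N$ matrix $T$ by
\[
T_{jk}=\int_Ih_j(N,y)\psi_k(N,y)\,dy=\mu_k\big(h_j(k,\cdot)\big),
\]
where the second equality is \eqref{Pairing}. Since $h_j(k,\cdot)$ is $0$ for $k<j$ and $1$ for $k=j$, the matrix $T$ is unitriangular. Taking $P=h_j(n,\cdot)$ in \eqref{Expansion} shows that $h_j=\sum_kT_{jk}\varphi_k$ on every level $n$. Hence, by Lemma \ref{Truncation},
\[
\big(T-TB(1)\big)_{jk}=T_{jk}-\big\langle h_j(\Id+Q)^{-1},\psi_k\big\rangle=\int_{\zeta_j}^rh_j(N,y)\psi_k(N,y)\,dy .
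\]
Now take determinants. As $\det T=1$, the left-hand side gives the Fredholm determinant, by Lemma \ref{FiniteRank}. The right-hand side gives the probability, by Proposition \ref{FiniteDeterminant}.
\end{proof}

\subsection{Reflection and proof of Theorem \ref{ThmUp}}\label{SectionReflection}

Reflecting space moves the base point of $\partial^{-1}$ from $l$ to $r$. We first check that this does not affect the kernel. Let $\hat\psi_k$ be defined like $\psi_k$, but with $\partial^{-1}f(y)$ replaced by $-\int_y^rf(w)\,dw$, and put
\[
\hat\K_t[(m,y);(n,w)]=\frac{(y-w)^{n-m-1}}{(n-m-1)!}\ind{w>y}\ind{m<n}+\sum_{k=1}^N\hat\psi_k(m,y)\varphi_k(n,w).
\]

\begin{lem}\label{BasePoint}
For any $x\in I^N$, the kernels $\K_t$ and $\hat\K_t$ agree at $[(m,y);(n,w)]$, except possibly when $m<n$ and $y=w$.
\end{lem}

\begin{proof}
We have $\hat\psi_k(m,\cdot)=\psi_k(m,\cdot)$ for $k\le m$, and $\varphi_k(n,\cdot)=0$ for $k>n$. This settles the case $m\ge n$. Let $m<n$, fix $y$, and put $P(w)=(y-w)^{n-m-1}/(n-m-1)!$. For $m<k\le n$,
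\[
\psi_k(m,y)-\hat\psi_k(m,y)=\int_I\frac{(y-v)^{k-m-1}}{(k-m-1)!}\,e^{t\sL^{(k)}}(x_k,v)\,dv=\mu_k(D^{n-k}P).
\]
For $k\le m$ the first and last expressions both vanish. So for $w\ne y$ the difference of the kernels is $-P(w)+\sum_{k\le n}\mu_k(D^{n-k}P)\varphi_k(n,w)$, which is zero by \eqref{Expansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmUp}]
The process $-\sx^\uparrow$ solves \eqref{Down} on $(-r,-l)$ from $-x$, with coefficients $\sa(-y)$ and $-\sbb(-y)$. The standing assumption is preserved and the constants $\scc^{(k)}$ are unchanged. Mark the objects belonging to this system with a star. The definitions give $\sq^{*(n)}_k(-y)=(-1)^k\sq^{(n)}_k(y)$ and
\[
\varphi_k^*(n,-y)=(-1)^{n-k}\varphi_k(n,y),\qquad \psi_k^*(n,-y)=(-1)^{n-k}\hat\psi_k(n,y).
\]
Consequently
\[
\K_t^*[(m,-y);(n,-w)]=(-1)^{n-m}\,\hat\K_t[(m,y);(n,w)].
\]
The signs $(-1)^{n-m}$ cancel in each determinant of \eqref{Series}. Theorem \ref{ThmDown}, with thresholds $-z_j$, therefore shows that the required probability is $\det(\Id-\chi_z^+\hat\K_t\chi_z^+)$. By Lemma \ref{BasePoint}, the integrands of this series coincide with those for $\K_t$ whenever the spatial coordinates of $\xi_1,\dots,\xi_s$ are distinct, and so almost everywhere.
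\end{proof}

\end{document}
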